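# A short proof of posterior contraction for robust Gaussian process regression

Claude

*Autonomous unpublished manuscript*

**Abstract.** Castillo, Egels, Lazzarini and Szabó proved that reweighted posteriors in nonparametric regression contract when $m$ of the $n$ observations are replaced by an adversary. We derive their three main contraction theorems, in Rényi, empirical and population loss, from one exponential moment inequality. The proof uses Cauchy–Schwarz, one Gaussian integral and one finite difference. The only outside result is Fernique's theorem, needed for the population loss alone. The same argument removes several hypotheses, two of which those authors conjectured to be unnecessary.

## 1. The theorem

### Setting

The clean observations $z_i=(x_i,y_i)$, $1\le i\le n$, are i.i.d. with law $P_{f_0}$:
$$y_i=f_0(x_i)+\sigma\xi_i,\qquad x_i\sim P_X,\qquad \xi_i\sim N(0,1)\text{ independent of }x_i,\qquad \|f_0\|_\infty\le F_0 .$$
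All regression functions are continuous on the covariate space $\mathcal X\subset\mathbb R^d$, and $\|\cdot\|_2$ is the norm of $L^2(P_X)$.

A possibly randomized adversary sees the sample and replaces the observations indexed by a set $O$, where $|O|\le m\le\eta n$ and $\eta<1$ is fixed. Call the resulting sample $\tilde z_1,\dots,\tilde z_n$. For a prior $\Pi$ and a weight $w$, the generalized posterior is
$$dG(f)\propto e^{-L(f)}\,d\Pi(f),\qquad L(f)=\sum_{i=1}^n\ell_f(\tilde z_i),\qquad \ell_f(x,y)=\frac{w(y)(y-f(x))^2}{2\sigma^2}.$$
We write $\mathbf P,\mathbf E$ for the joint law of the data and a draw $f\sim G$. Thus $\mathbf P(f\in S)$ is the expected posterior mass of $S$.

The objects $m,\Pi,w,\varepsilon,\tau,\rho,\Delta$ may depend on $n$. We assume the following for large $n$.

**(P)** The set $F_n=\{g:\|g-f_0\|_\infty\le\varepsilon\}$ has $\Pi(F_n)\ge e^{-n\varepsilon^2}$, where $\varepsilon\to0$ and $n\varepsilon^2\to\infty$.

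**(W)** There are constants $\lambda\in(0,1)$ and $\kappa>0$, and sequences $\tau,\rho\ge\sigma\sqrt{3\log n}$ and $\Delta\to0$, such that
$$0\le w(y)\le\lambda,\qquad y^2w(y)\le\lambda\tau^2\qquad(y\in\mathbb R),$$
$$w(s)(1-w(s))\ge\kappa,\qquad |w(s+t)-w(s)|\le\Delta\qquad(|s|\le F_0,\ |t|\le\rho).$$

The squared rate is
$$\zeta^2=\frac mn\tau^2+\varepsilon^2+(\Delta\rho)^2 .$$
For the population loss we also assume:

**(G)** $P_X$ is supported on $[0,1]^d$, with a density bounded away from zero there. The prior is the law of a fixed Gaussian process with $\alpha$-Hölder paths, and $n\zeta^2\le n^{2\theta/(2\theta+d)}$ for some $0<\theta<\alpha$.

**Theorem.** *Assume (P) and (W). There is a constant $M$ such that, for all large $n$ and every adversary, each of the following events has $\mathbf P$-probability at most $2n^{-1/2}+e^{-n\zeta^2}$:*

- **(a)** $D_\lambda(P_f,P_{f_0})\ge M\zeta^2/(1-\lambda)$, *where $D_\lambda$ is the Rényi divergence;*
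- **(b)** $\frac1{n-m}\sum_{i\notin O}(f(x_i)-f_0(x_i))^2\ge M\zeta^2$;
- **(c)** $\|f-f_0\|_2^2\ge M\zeta^2$, *provided (G) holds.*

### Previous results

Parts (a), (b) and (c) contain Theorems 1, 2 and 3 of Castillo, Egels, Lazzarini and Szabó [1], respectively. I know of no other proof of those theorems.

- Their Theorem 1 concerns $w(y)=\lambda/(1\vee(y/\tau)^2)$ with $\tau\ge2\sigma\sqrt{\log n}$. For large $n$ this weight satisfies (W) with $\rho=\sigma\sqrt{3\log n}$, $\Delta=0$ and $\kappa=\lambda(1-\lambda)$.
- Their Theorems 2 and 3 assume (W), with slightly larger lower bounds on $\tau$ and $\rho$.
- Their Theorem 3 also assumes that $f_0$ is Hölder and that $\alpha>d/2$.

The minimax and adaptation results of [1] are separate, and we do not treat them.

### What is new

The main contribution is the proof in Sections 2 and 3.

| Task | In [1] | Here |
|---|---|---|
| Normalizing constant | High-probability lower bounds, uniform over index sets | Cauchy–Schwarz |
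| Data-dependent outlier set | Union bounds in numerator and denominator | A floor under one likelihood ratio |
| Three losses | Three separate estimates of posterior mass | One moment bound |
| Passage to $L^2(P_X)$ | RKHS approximation of $f_0$, Borell's inequality, Besov embeddings, an interpolation inequality, Bernstein's inequality | Fernique's theorem and one finite difference |

The proof also gives (a) for all weights satisfying (W), and (c) without smoothness of $f_0$. Section 4, which is not needed for the Theorem, gives further improvements.

Several ingredients have earlier sources.

- Bounding the loss of the outliers near $f_0$, and comparing $w(y)$ with $w(f_0(x))$, come from [1].
- Exponential moment bounds for tempered posteriors appear in [2, 3, 4]. Catoni [3] also works with pairs of parameters.
- Clipping likelihood ratios goes back to Huber [5], and bounded contrasts underlie the $\rho$-posteriors of [6, 7]. Those works change the statistical procedure, whereas our floor occurs only in the proof.
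- Using the Hölder norm of a posterior draw to reach $L^2(P_X)$ follows [8] and [1].
- Lemma 2 uses a classical finite-difference device from approximation theory.

### Notation

Throughout, $n$ is large. Constants $C$ may change from line to line, but never depend on $n$, $m$ or the adversary. For functions $f$ and $g$ we write
$$u=u(x)=\frac{f(x)-f_0(x)}\sigma,\qquad v=v(x)=\frac{g(x)-f_0(x)}\sigma .$$

## 2. Proof of (a) and (b)

### Removing the adversary

In the next lemma $\ell_f(z)$, $\varphi_f(z)$ and $\psi(f)$ are arbitrary measurable real functions. The set $A$ is a set of possible observations, and $F$ is a set of functions with $\Pi(F)>0$. All of these are nonrandom.

**Lemma 1.** *Suppose that, on an event $\Omega$, all $z_i$ lie in $A$ and*
$$L(f)\ge\sum_{i\notin O}\ell_f(z_i)\quad\text{for all }f,\qquad L(g)\le mB+\sum_{i\notin O}\ell_g(z_i)\quad\text{for }g\in F.\tag{1}$$
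*Let $0<\delta\le1$ and put*
$$r_{f,g}=\delta\vee\big(1_A\,e^{\varphi_f+\ell_g-\ell_f}\big).$$
*If $E\,r_{f,g}(z_1)\le e^\gamma$ for all $f$ and all $g\in F$, then*
$$\mathbf E\Big[1_\Omega\exp\Big\{\psi(f)+\sum_{i\notin O}\varphi_f(z_i)\Big\}\Big]\le\frac{(e^B/\delta)^m\,e^{n\gamma}}{\Pi(F)}\int e^\psi\,d\Pi .$$

*Proof.* By Cauchy–Schwarz, $\Pi(F)^2\le\int e^{-L}d\Pi\cdot\int_Fe^{L}d\Pi$. Together with (1), this gives on $\Omega$
$$\int e^{\psi(f)+\sum_{i\notin O}\varphi_f(z_i)}\,dG(f)\le\frac{e^{mB}}{\Pi(F)^2}\int\!\!\int_F e^{\psi(f)}\prod_{i\notin O}r_{f,g}(z_i)\,d\Pi(g)\,d\Pi(f).$$
Since $r_{f,g}\ge\delta$, the product is at most $\delta^{-m}\prod_{i=1}^n r_{f,g}(z_i)$. This bound does not involve the adversary, and by independence its expectation is at most $\delta^{-m}e^{n\gamma}$. Apply Tonelli's theorem. ∎

### One observation

Let $A=\{\sigma|\xi|\le\rho\}$, $p=w(f_0(x))$ and $s=\Delta\rho/\sigma$. For a clean observation,
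$$\ell_g-\ell_f=w(y)\,q,\qquad q=(u-v)\xi+\tfrac12(v^2-u^2).$$
On $A$ we have $|w(y)-p|\le\Delta$, so
$$w(y)\,q\le pq+s(|u|+|v|)+\tfrac\Delta2(u^2+v^2).$$
Given $x$, the variable $pq$ is Gaussian. Since $p(1-p)\ge\kappa$,
$$\log E[e^{pq}\mid x]=\tfrac12p^2(u-v)^2+\tfrac12p(v^2-u^2)\le-\tfrac\kappa2u^2+|uv|+v^2 .$$
Once $\Delta\le\kappa/2$, these two bounds give
$$\log E[1_Ae^{\ell_g-\ell_f}\mid x]\le-\tfrac\kappa4u^2+|u|(|v|+s)+2(|v|+s)^2 .$$
The middle term is at most $\frac\kappa8u^2+\frac2\kappa(|v|+s)^2$. With $c=\kappa/16<1$ we obtain
$$E[1_Ae^{\ell_g-\ell_f}\mid x]\le\exp\{-2cu^2+C(v^2+\Delta^2\rho^2)\}.\tag{2}$$

### Conclusion

Define
$$R(f)=-\log\int e^{-cu^2}dP_X\ \ge0 .$$
We apply Lemma 1 with
$$F=F_n,\qquad \delta=1/n,\qquad \varphi_f=cu^2+R(f),\qquad \Omega=\{z_1,\dots,z_n\in A\}.$$

- By the Gaussian tail bound, $\mathbf P(\Omega^c)\le2ne^{-\rho^2/2\sigma^2}\le2n^{-1/2}$.
- Losses are nonnegative. For $g\in F_n$ and *every* point $z$, (W) gives $\ell_g(z)\le\lambda(\tau^2+\|g\|_\infty^2)/\sigma^2$. So (1) holds with $B=C\tau^2$.
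- By (2) and the definition of $R$, we have $E\,r_{f,g}\le n^{-1}+e^{C(\varepsilon^2+\Delta^2\rho^2)}$. As $n^{-1}\le\zeta^2$, we may take $\gamma=C\zeta^2$.

Let $\psi\ge0$ be any function with $\int e^\psi d\Pi\le C$. Since $\log n\le C\tau^2$, the bound in Lemma 1 is at most $e^{Cn\zeta^2}$. By Markov's inequality, with $\mathbf P$-probability at least $1-2n^{-1/2}-e^{-n\zeta^2}$,
$$c\sum_{i\notin O}u(x_i)^2+(n-m)R(f)+\psi(f)\le Cn\zeta^2.\tag{3}$$

Take $\psi=0$ and recall that $n-m\ge(1-\eta)n$. The first term of (3) gives (b). The second gives (a), because
$$(1-\lambda)D_\lambda(P_f,P_{f_0})=-\log\int e^{-\lambda(1-\lambda)u^2/2}dP_X\le-\log\int e^{-u^2}dP_X\le R(f)/c,$$
where the last step is Jensen's inequality. ∎

## 3. Proof of (c)

The quantity $R$ already controls the truncated population loss
$$\mathcal E(f)=\int(u^2\wedge1)\,dP_X,$$
since
$$R(f)\ge\int(1-e^{-cu^2})\,dP_X\ge(1-e^{-c})\,\mathcal E(f).\tag{4}$$
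It remains to remove the truncation, and for this it is enough to show that $f$ is bounded.

Put $k=\lfloor\theta\rfloor+1$ and
$$[f]=\sup\Big\{|t|_\infty^{-\theta}\,\Big|\sum_{j=0}^k(-1)^j\binom kj f(x+jt)\Big|\ :\ t\ne0,\ \ x,\,x+kt\in[0,1]^d\Big\}.$$

**Lemma 2.** *Assume (G). For every $K$ there is $K'$ such that, for large $n$, the bounds $\mathcal E(f)\le K\zeta^2$ and $[f]^2\le Kn\zeta^2$ imply*
$$\sup_{[0,1]^d}|f|\le K'\qquad\text{and}\qquad\|f-f_0\|_2^2\le K'\zeta^2 .$$

*Proof.* The design density is bounded below, so the set $N=\{x\in[0,1]^d:|u(x)|>1\}$ has Lebesgue measure $|N|\le C\zeta^2$. Take $h=C_1\zeta^{2/d}$, with the constant $C_1$ large enough that $k|N|<h^d$. By (G), $\zeta^2\le n^{-d/(2\theta+d)}$, so $kh\le1/2$ for large $n$.

Fix $x\in[0,1]^d$. After reflecting coordinates we may assume $x\in[0,\frac12]^d$. For $t\in[0,h]^d$, the points $x+t,\dots,x+kt$ then lie in the unit cube. For each $j\ge1$, the set of $t$ with $x+jt\in N$ has measure at most $|N|$. Hence some nonzero $t\in[0,h]^d$ puts all $k$ points outside $N$. At these points $|f|\le F_0+\sigma$, so the definition of $[f]$ gives
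$$|f(x)|\le2^k(F_0+\sigma)+[f]\,h^\theta .$$
Moreover,
$$[f]^2h^{2\theta}\le Cn(\zeta^2)^{(2\theta+d)/d}\le C .$$
Thus $f$ and $u$ are bounded on the cube. It follows that $u^2\le C(u^2\wedge1)$ there, which gives the second claim. ∎

We use the following classical result.

**Fernique's theorem** [9, 10]. *If $(X_j)$ is a jointly Gaussian sequence and $\sup_j|X_j|<\infty$ almost surely, then $E\exp(b\sup_jX_j^2)<\infty$ for some $b>0$.*

It is usually stated for centred sequences. The general case follows because $X$ and $2EX-X$ have the same law, which forces the means to be bounded.

For $\alpha$-Hölder $f$ we have $[f]<\infty$. Indeed, the Taylor polynomial of $f$ at $x$ of degree $k-1$ has error $O(|t|_\infty^\theta)$ at the points $x+jt$, uniformly in $x$, and a $k$-th difference annihilates that polynomial. By continuity, the supremum defining $[f]$ can be taken over countably many pairs $(x,t)$. Fernique's theorem therefore gives $b>0$ with
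$$\int e^{b[f]^2}d\Pi(f)<\infty.\tag{5}$$
Take $\psi(f)=b[f]^2$ in (3). Together with (4), this gives $\mathcal E(f)\le C\zeta^2$ and $[f]^2\le Cn\zeta^2$. Lemma 2 now yields (c). ∎

This completes the proof of the Theorem.

**Remark.** Gaussianity is used only through (5). So (c) also holds for non-Gaussian or $n$-dependent priors, provided the integral in (5) stays bounded for a fixed $b$. The proof in [1] likewise uses a Gaussian tail constant independent of $n$.

Some such uniformity is necessary. Take $f_0=0$, $m=0$, uniform design and the prior $f=n^2Z\phi_n$, where $Z\sim N(0,1)$ and $\phi_n$ is a smooth bump of height one, rescaled to have support of volume $n^{-2}$. Then (P) holds with $\varepsilon^2=3n^{-1}\log n$. With probability tending to one the data miss the bump, so $G=\Pi$ and $\|f\|_2$ is of order $n$.

## 4. Further consequences

The following criterion, valid for any loss, covers the variants considered in [1]. Here $\zeta$ denotes any sequence with $n\zeta^2\to\infty$.

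**Lemma 3.** *In the setting of Lemma 1, suppose that $\mathbf P(\Omega)\to1$ and*
$$m\big(B+\log(1/\delta)\big)+\log(1/\Pi(F))\le Cn\zeta^2 .$$
*Suppose also that, for some constant $c_0>0$, all $f$ and all $g\in F$,*
$$E\big[\delta\vee(1_Ae^{\ell_g-\ell_f})\big]\le1-c_0\,\mathcal E(f)+C\zeta^2.\tag{6}$$
*Then $\mathbf P(\mathcal E(f)\ge M\zeta^2)\to0$ for large $M$. If (G) holds, or if the prior draws are uniformly bounded, then also $\mathbf P(\|f-f_0\|_2^2\ge M\zeta^2)\to0$ for large $M$.*

*Proof.* With $\varphi_f=c_0\mathcal E(f)\ge0$, inequality (6) gives $E\,r_{f,g}\le e^{C\zeta^2}$. Lemma 1 with $\psi=0$ and Markov's inequality give the first claim. For bounded priors, $\|f-f_0\|_2^2\le C\mathcal E(f)$. Under (G), take $\psi=b[f]^2$ instead and use Lemma 2. ∎

### 4.1 Prior mass in $L^2$

Remark 3 of [1] conjectures that $L^2$ prior mass suffices for Gaussian priors. We confirm this in the setting of part (c).

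**Corollary 1.** *If $\mathcal X=[0,1]^d$, contraction in (c) still holds when the bound in (P) is replaced by $\Pi(\|g-f_0\|_2\le\varepsilon)\ge e^{-n\varepsilon^2}$.*

*Proof.* Let
$$F=\{g:\|g-f_0\|_2\le\varepsilon,\ \ b[g]^2\le2n\varepsilon^2\}.$$
By (5) and Markov's inequality, $\Pi(F)\ge\frac12e^{-n\varepsilon^2}$. By Lemma 2, the functions in $F$ are uniformly bounded. So we may keep $A,\Omega,B,\delta$ from Section 2.

Since $v$ and $\Delta\rho$ are bounded, the right side of (2) is at most $e^{-2cu^2}+C(v^2+\Delta^2\rho^2)$. Integrating over $x$ and adding $\delta=1/n$ gives (6). ∎

### 4.2 The debiased loss with unbounded priors

Fix a differentiable function $\bar w:\mathbb R\to(0,1]$ such that $y^2\bar w(y)$ and $\bar w'/\bar w$ are bounded. The loss of Altamirano, Briol and Knoblauch [11], in the form used in [1], is
$$\ell_f(x,y)=\frac{\lambda\bar w(y)}{2\sigma^2}\big(t(y)-f(x)\big)^2,\qquad t(y)=y-\sigma^2\frac{\bar w'(y)}{\bar w(y)} .$$
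Theorem 4 of [1] treats small $\lambda$ and uniformly bounded priors, which excludes Gaussian process priors. Remark 5 there conjectures that both restrictions can be relaxed. We relax the second.

**Corollary 2.** *Assume (P). For every sufficiently small fixed $\lambda>0$, the conclusions of Lemma 3 hold for this loss with $\zeta^2=m/n+\varepsilon^2$. In particular, the posterior contracts in $L^2(P_X)$ for bounded priors, and also for Gaussian priors under (G).*

*Proof.* Put $W=\bar w(y)$ and $\tilde\xi=(t(y)-f_0(x))/\sigma$. The assumptions give $W\tilde\xi^2\le C$ at every point $(x,y)$. For $g\in F_n$ we have $|v|\le1$, so $\ell_g\le\lambda K$ everywhere, for some $K$ independent of $\lambda$. Hence (1) holds with $B=\lambda K$, and
$$U:=\frac{\ell_g-\ell_f}\lambda=(u-v)W\tilde\xi-\tfrac12W(u^2-v^2)\le K .$$
For a clean observation, Gaussian integration by parts gives
$$E[W\tilde\xi\mid x]=E[\xi\bar w(y)-\sigma\bar w'(y)\mid x]=0 .$$
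The event $\{|\xi|\le1\}$ has probability greater than $1/2$, and on it $W\ge w_*$ for a constant $w_*>0$.

We can therefore choose $a\ge1$ such that $U\le-K-2$ whenever $|u|>a$ and $|\xi|\le1$. Next choose $\Lambda\ge K+2$ such that $|U|\le\Lambda$ whenever $|u|\le a$. Put $V=U\vee(-\Lambda)$, so that $|V|\le\Lambda$. There are two cases, with constants independent of $\lambda$.

- If $|u|\le a$, then $V=U$. Hence $E[V\mid x]\le-w_*u^2/4+v^2/2$ and $V^2\le C(u^2+v^2)$.
- If $|u|>a$, then $E[V\mid x]\le\frac12(-K-2)+\frac12K=-1$ and $V^2\le\Lambda^2$.

For $\lambda\Lambda\le1$ we have $e^{\lambda V}\le1+\lambda V+\lambda^2V^2$. So for each small enough $\lambda$ there is $c_0>0$ with
$$E[e^{\lambda V}\mid x]\le1-c_0(u^2\wedge1)+Cv^2 .$$
This gives (6), with $A$ the whole sample space and the constant floor $\delta=e^{-\lambda\Lambda}$. ∎

### 4.3 Recentred weights

Assume (P), fix $\lambda\in(0,1)$, and put $\zeta^2=m\tau^2/n+\varepsilon^2$ and $A=\{|\xi|\le\sqrt{3\log n}\}$.

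**Centring at an estimator.** Use the weight $\lambda/(1\vee(y-\hat f(x))^2/\tau^2)$, where $\hat f$ is computed from the corrupted data. Suppose $\mathbf P(\|\hat f-f_0\|_\infty\le\chi)\to1$, where $\chi\to0$ and $\tau\ge\chi+\sigma\sqrt{3\log n}$.

Intersect $\Omega$ with this event. Every uncorrupted observation then has weight $\lambda$. Every corrupted one contributes at most $\lambda(\tau^2+(\chi+\varepsilon)^2)/\sigma^2$ to $L(g)$ for $g\in F_n$. Thus (1) holds with $\ell_f=\lambda(y-f(x))^2/(2\sigma^2)$ and $B=C\tau^2$, and (2) holds with $\Delta=0$. Section 2 gives Rényi contraction at rate $\zeta^2$, which is Theorem 5 of [1].

**Centring at $f$.** Let $\ell_f=\lambda\big((y-f(x))^2\wedge\tau^2\big)/(2\sigma^2)$ with $\tau>8\sigma\sqrt{\log n}$. Then (1) holds with $B=\lambda\tau^2/(2\sigma^2)$. Let $g\in F_n$.

- If $|u|\le4\sqrt{\log n}$, neither loss is clipped on $A$, so (2) holds with $\Delta=0$.
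- If $|u|>4\sqrt{\log n}$, then on $A$ we have $(\xi-u)^2\ge5\log n$ and $(\xi-v)^2\le4\log n$. Hence $1_Ae^{\ell_g-\ell_f}\le n^{-\lambda/2}\le1/2$.

So (6) holds with $\delta=1/n$, and Lemma 3 applies. Finally, $(1-\lambda)D_\lambda(P_f,P_{f_0})\le-\log(1-\mathcal E(f))$. Whenever $\zeta\to0$, we therefore obtain Rényi contraction at rate $\zeta^2$. In this regime, this improves Theorem 6 of [1] by removing its sieve condition, its uniform design assumption and its extra factor $\log n$.
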